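# A short, PCP-free proof that target set selection with a time window is inapproximable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gargano, Hell, Peters and Vaccaro proved that, for every fixed window size λ, Time Window Constrained Target Set Selection cannot be approximated within $O(2^{\log^{1-\varepsilon}n})$ unless NP has quasi-polynomial-time algorithms. Their proof rests on the inapproximability of MinRep. We give a one-page proof that uses only the NP-completeness of Vertex Cover. It yields the stronger factor $n^{1-\varepsilon}$, whose exponent is optimal, under the weaker assumption P ≠ NP.

## 1. The problem and the result

A *network* is an undirected graph on $n$ vertices with integer thresholds $1\le t(x)\le\deg(x)$. Fix an integer $\lambda\ge1$. A set $S$ of *seeds* starts the following process.

- The seeds *fire* (become influenced) in round 0.
- A vertex that fires in round $s$ is *active* in rounds $s+1,\dots,s+\lambda$, and *inactive* in all other rounds.
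- A non-seed $x$ fires in the first round in which at least $t(x)$ of its neighbours are active. No vertex fires twice.

Write $\tau(x)$ for the round in which $x$ fires, with $\tau(x)=\infty$ if it never does. Note that a non-seed of threshold 1 fires exactly one round after its earliest-firing neighbour.

The set $S$ is a *target set* if every vertex fires. The problem TWC-TSS asks for a target set of minimum size, and we denote this size by opt.

### Previous results

**Theorem (Gargano, Hell, Peters and Vaccaro [1, Theorem 1]).** *For every fixed $\lambda$ and $\varepsilon>0$, TWC-TSS cannot be approximated in polynomial time within a ratio of $O(2^{\log^{1-\varepsilon}n})$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$.*

To our knowledge, this is the best previous bound for fixed λ, and the proof in [1] is the only previous proof. It adapts Chen's reduction [2] for classical Target Set Selection, the case $\lambda=\infty$. It uses four layers of vertices joined by bundles of paths of four different sizes, and treats $\lambda\le8$ and $\lambda>8$ separately. The gap comes from the hardness of MinRep [3], which relies on the PCP theorem and parallel repetition.

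For $\lambda=\infty$, Charikar, Naamad and Wirth [4] later obtained the factor $n^{1/2-\varepsilon}$, assuming a conjecture on planted dense subgraphs.

### What is new

**Theorem 1.** *Fix $\lambda\ge1$ and $0<\varepsilon<1$. Given an $n$-vertex network and an integer $k\ge1$, it is NP-hard to distinguish $\mathrm{opt}\le k$ from $\mathrm{opt}>k\,n^{1-\varepsilon}$. Hence TWC-TSS has no polynomial-time $n^{1-\varepsilon}$-approximation unless P = NP.*

This implies the theorem of [1] in full. Any ratio $O(2^{\log^{1-\varepsilon}n})$ is below $\sqrt n$ for large $n$, and P = NP implies $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$. The exponent is optimal, since seeding every vertex is an $n$-approximation.

The proof uses one outside fact, due to Karp [5]: *it is NP-complete to decide whether a given graph has a vertex cover of size at most a given integer $k$.*

The reduction in [1] adds delay paths to compensate for the expiry of activity. We also use delay paths, but we exploit the expiry: a signal delayed by more than λ rounds certifies that its source is now inactive. This lets a single vertex check a vertex cover, and extra seeds outside its gadget cannot fool it. Copying the gadget then creates the gap. Creating a gap by copying is in the spirit of the proofs of Irving [6] and Halldórsson [7] for minimum independent dominating set.

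## 2. Proof of Theorem 1

Let $H=(V,E)$ and $k$ be an instance of Vertex Cover. We may assume that $H$ has no isolated vertices and that $1\le k\le|V|$. Let $M$ be a positive integer, to be chosen at the end.

### The network

Take the vertices of $V$, with no edges between them, and add $M$ disjoint copies of the following gadget.

- There is a *checker* $z$, adjacent to every vertex of $V$.
- For each edge $uv\in E$ there is a *fuse*, a path $p_1p_2\cdots p_{\lambda+1}$ of new vertices. Its first vertex $p_1$ is adjacent to $u$ and $v$. Its *tip* $p_{\lambda+1}$ is adjacent to $z$.

Each checker has degree $|V|+|E|$ and gets threshold $|V|+|E|-k$. So **a checker fires as soon as at most $k$ of its neighbours are inactive.** Every other vertex has threshold 1.

Consider a gadget that contains no seed. Its checker $z$ is inactive up to and including round $\tau(z)$. Until then, influence can enter the fuse of $uv$ only from $u$ or $v$, and it advances one vertex per round. Thus, for every round $s\le\tau(z)$,

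$$
\text{the tip for } uv \text{ fires in round } s
\iff s=\min\{\tau(u),\tau(v)\}+\lambda+1. \tag{1}
$$

### Claim A. If $H$ has a vertex cover $C$ with $|C|\le k$, then $\mathrm{opt}\le k$.

Seed $C$. Since $C$ is a cover, the first vertex of every fuse fires in round 1. No vertex of $V\setminus C$ is adjacent to a seed in the network, and each is adjacent to the first vertex of some fuse. So all of $V\setminus C$ fires in round 2 exactly.

Suppose a checker has not fired by round $\lambda+1$. By (1), all its tips fire in round $\lambda+1$. In round $\lambda+2$, these tips and all of $V\setminus C$ are active. The inactive neighbours of the checker then lie in $C$, so it fires.

Hence every checker fires. The network is connected and all other thresholds are 1, so every vertex fires. ∎

### Claim B. If $\mathrm{opt}<M$, then $H$ has a vertex cover of size at most $k$.

A target set of size less than $M$ misses some gadget entirely. Let $z$ be the checker of that gadget, and let $r=\tau(z)$. Let $D$ be the set of neighbours of $z$ that are inactive in round $r$. Since $z$ is not a seed, $|D|\le k$.

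For each edge $uv$, the set $D$ contains $u$, $v$, or the tip for $uv$. Indeed, if the tip is active in round $r$, then it fired before round $r$, so (1) gives

$$\min\{\tau(u),\tau(v)\}+\lambda<r.$$

The earlier of $u$ and $v$ is therefore no longer active in round $r$, and it belongs to $D$.

Now replace each tip in $D$ by one endpoint of its edge. The result is a vertex cover of size at most $k$. ∎

### The gap

Put $L=(\lambda+1)(|V|+|E|)$, $c=\lceil2/\varepsilon\rceil$ and $M=L^c$. The network has

$$n=|V|+M\bigl(1+(\lambda+1)|E|\bigr)\le ML=L^{c+1}$$

vertices and can be built in polynomial time. Since $k<L$ and $(c+1)\varepsilon\ge2$,

$$k\,n^{1-\varepsilon}<L^{1+(c+1)(1-\varepsilon)}\le L^c=M.$$

If $H$ has a vertex cover of size at most $k$, Claim A gives $\mathrm{opt}\le k$. Otherwise Claim B gives $\mathrm{opt}\ge M>k\,n^{1-\varepsilon}$. This proves Theorem 1. ∎

The argument needs λ to be finite, as it is in the statement of [1, Theorem 1]. We claim nothing about the case $\lambda=\infty$.

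## Appendix. The tree algorithm of [1]

This appendix is independent of the proof above. Besides the inapproximability theorem, [1] states polynomial-time algorithms for paths, rings, complete graphs and trees. We show that the statement for trees (Theorem 4 of the arXiv version) cannot hold unless P = NP.

The proof of Lemma 4 there asserts that a certain constraint matrix is totally unimodular. In its notation, take $\lambda=2$, $r\ge4$ and two children $w,w'$. Select the assignment row of $w$ and the rows of the windows $\{0,1\}$ and $\{1,2\}$. Select the columns for $w$ at time 0, $w$ at time 2, and $w'$ at time 1. The resulting submatrix has rows $(1,1,0)$, $(-1,0,-1)$, $(0,-1,-1)$ and determinant $-2$.

**Proposition 2.** *For every fixed $\lambda\ge2$, TWC-TSS is NP-hard on trees.*

**Proof.** Satisfiability is NP-complete for CNF formulas in which each variable occurs at most three times [8]. Remove repeated literals and tautological clauses, eliminate pure literals, and negate variables where needed. Then each variable $x_1,\dots,x_p$ occurs once negatively, once or twice positively, and at most once per clause. Let $g$ be the number of clauses.

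Give the negative occurrence of $x_i$ the *time* $4\lambda i$. Give its positive occurrences distinct times from $4\lambda i\pm(\lambda-1)$. Let $J_j$ be the set of times in clause $j$. Times of different variables differ by more than $2\lambda$, and $2(\lambda-1)\ge\lambda$. So two different occurrences are less than λ apart exactly when they are complementary. Hence the formula is satisfiable if and only if

$$\text{there are } a_j\in J_j\ (1\le j\le g) \text{ that are pairwise at least } \lambda \text{ apart.} \tag{2}$$

This is an instance of job interval selection; compare [9]. Put $R=4\lambda(p+1)$. All times lie strictly between $3\lambda$ and $R-3\lambda$.

*The tree.* A *$d$-clock* at a vertex $y$ is a path $c_0\cdots c_d$ whose *end* $c_d$ is joined to $y$. Its *anchor* $c_0$ has $B+1$ pendant leaves and threshold equal to its degree, where $B$ is $g$ plus the total number of clocks. The tree consists of:

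- a root ρ of threshold 2, carrying one 0-clock and two $(R-1)$-clocks;
- $g+1$ children of ρ called *guards*, each of threshold 2 and carrying one $R$-clock;
- children $h_1,\dots,h_g$ of ρ, each of threshold 3, where $h_j$ carries a pendant path of $R$ vertices and, for each $a\in J_j$, an $(a-1)$-clock and an $(a-\lambda)$-clock.

All unspecified thresholds are 1. We show that $\mathrm{opt}\le B$ if and only if (2) holds.

Call a clock *intact* if its anchor is a seed and it contains no other seed. Up to and including round $\tau(y)$, the end of an intact $d$-clock at $y$ is active exactly in the interval $[d+1,d+\lambda]$. At $h_j$ these intervals are $[a,a+\lambda-1]$ and $[a-\lambda+1,a]$ for $a\in J_j$. Therefore:

(†) Each round in $J_j$ lies in exactly two of these intervals, and every other round lies in at most one. All of them end before round $R-2\lambda$.

*Suppose (2) holds.* Seed all anchors and, for each $j$, the vertex at distance $a_j$ from $h_j$ on its pendant path. This uses $B$ seeds.

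Until ρ fires, the subtrees below it evolve independently. In this evolution no guard fires, and by (†) each $h_j$ fires in round $a_j$. The numbers $0,a_1,\dots,a_g$ are pairwise at least λ apart, so ρ has at most one active neighbour in each round before $R$. Its two $(R-1)$-clocks make it fire in round $R$, and the guards fire in round $R+1$. All remaining non-seeds have threshold 1, so they fire too.

*Suppose $S$ is a target set with $|S|\le B$.* An unseeded anchor could fire only if all its $B+1$ leaves were seeds. So $S$ consists of all anchors and at most $g$ *extra* seeds.

The subtree of some guard contains no extra seed. That guard needs ρ to be active together with the end of an intact $R$-clock, so

$$\tau(\rho)>R-\lambda. \tag{3}$$

Suppose $h_j\notin S$, and consider round $\tau(h_j)$. By (†) and (3), among ρ and the ends of the intact clocks at $h_j$, at most two are active, and two are active only if $\tau(h_j)\in J_j$. Any other active neighbour lies in a branch below $h_j$ that contains an extra seed.

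Since $t(h_j)=3$, the subtree of every $h_j$ contains an extra seed, possibly $h_j$ itself. There are at most $g$ extra seeds, so each of these subtrees contains exactly one. The preceding paragraph now gives $\tau(h_j)\in J_j\cup\{0\}$.

The numbers $0,\tau(h_1),\dots,\tau(h_g)$ are firing times of distinct neighbours of ρ, the first being the end of its 0-clock. If two of them were less than λ apart, then ρ would fire by round $R-3\lambda$, contradicting (3). So no $\tau(h_j)$ is 0, and the times $a_j=\tau(h_j)$ satisfy (2). ∎
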